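# Laumon 1-motives as Nori motives of curves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivorra and Yamazaki proved that, over a number field, Nori's category of curves with modulus is the category of Laumon 1-isomotives. We give a direct proof using symmetric powers of curves and the classical theory of generalized Jacobians. It does not use the theorem of Ayoub and Barbieri-Viale on Deligne 1-motives, and it works over every field of characteristic zero.

## 1. Introduction

Let $k$ be a field of characteristic zero. A *triple* $p=(X,Y,Z)$ is a smooth proper $k$-curve $X$, not necessarily connected, with effective divisors $Y,Z$ of disjoint supports. We write $C=X\setminus|Z|$. An *arrow* $p\to p'$ is a finite morphism $f:X\to X'$ such that
$$f(C)\subset C',\qquad f|_Y\text{ factors through the scheme }Y',\qquad f^*\Omega_{X'}(Z')\subset\Omega_X(Z).$$
At a point of ramification index $e$, a form with a pole of order $n\ge1$ pulls back to one with a pole of order $e(n-1)+1$. So these are exactly the conditions defining $\overline{\mathrm M}\mathrm{Crv}$ in [IY]. (Nothing below changes if maps that are constant on some components are also allowed.) Put
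$$H(p)=\mathbf H^1\big(X,[\mathcal O_X(-Y)\to\Omega_X(Z)]\big).$$

Regard $H$ as a contravariant representation of the quiver of triples in $\mathbb Q$-vector spaces. Let $\mathcal N$ be its universal $\mathbb Q$-linear abelian category. Thus $H$ factors universally as a representation $\widetilde H$ in $\mathcal N$ followed by a faithful exact functor. For a number field this is Nori's category, called $\mathrm{ECMM}_1$ in [IY]. In general it exists by [BCL] or [BP].

Let $\mathcal M$ be the category of Laumon 1-motives $[u:F\to G]$ over $k$, with morphisms tensored by $\mathbb Q$. Here $F$ is a torsion-free formal group and $G$ is a connected commutative algebraic group. Ivorra and Yamazaki attach a 1-motive $\mathsf{LM}(p)$ to each triple; its definition is recalled in §5.

**Theorem.**

1. *For every field $k$ of characteristic zero, the $\mathbb Q$-linear abelian categories $\mathcal N$ and $\mathcal M$ are equivalent.*
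2. *Let $k$ be a number field. Every $\mathbb Q$-linear faithful exact functor $L:\mathcal N\to\mathcal M$ with $L\widetilde H(p)\cong\mathsf{LM}(p)$ for all $p$ is an equivalence. In particular, the functor $\mathbf{LM}$ of [IY] is an equivalence.*

### Previous results

Ayoub and Barbieri-Viale [ABV, Theorem 5.2] proved the analogue for Deligne 1-motives over subfields of $\mathbb C$, even with integral coefficients. Ivorra and Yamazaki [IY, Theorems 1 and 32] proved that $\mathbf{LM}$ is an equivalence over number fields. They left other base fields as an open problem.

To my knowledge, theirs is the only previous proof. It transports [ABV] to de Rham cohomology through the period isomorphism. It then lifts a filtration from $\mathcal M$ to $\mathcal N$, identifies the unipotent and infinitesimal graded pieces by computing endomorphism algebras, and assembles the three pieces.

### What is new

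The proof here needs none of those steps. They are replaced by one geometric statement, Proposition 4(ii): *every subobject of the Albanese 1-motive of a triple is generated by images of sums of arrows.* To prove it, we pull the subobject back to a symmetric power of the curve and draw curves there. After a finite cover, a curve in a symmetric power is a tuple of maps between curves.

Part 1 is also new when $k$ is not a number field. No result of [IY] or [ABV] is used. We do not treat integral coefficients.

Several ingredients are borrowed ideas, reproved here.

- Lemma 5 is a variant of [ABV, Proposition 2.1].
- Proposition 4(i) follows the idea of [IY, Proposition 30] and [Se, VII, no. 13].
- Lemma 2 adapts the rigidified extensions of Mazur and Messing [MM]; compare the sharp realization of [BB].
- The properties of the Abel map in Lemma 3 are classical, as is splitting a family of divisors over a finite cover.

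## 2. Classical facts

**1-motives.** The category $\mathcal M$ is abelian. Up to isogeny, images and kernels are computed termwise, taking the identity component of the kernel on $G$ [Ma, §1]. In particular, subobjects are represented by subcomplexes. Cartier duality is an equivalence $\mathcal M^{\rm op}\simeq\mathcal M$ [La, §5].

For the rest of this section, $k$ is algebraically closed.

**Logarithms.** Let $K$ be a commutative algebraic or formal group. The logarithm identifies its completion at $0$ with $\operatorname{Lie}K\otimes\widehat{\mathbb G}_a$. This has two consequences.

- A homomorphism $F\to K$ amounts to a homomorphism $F(k)\to K(k)$ and a linear map $\operatorname{Lie}F\to\operatorname{Lie}K$.
- Let $Y$ be a finite scheme and $\mathfrak n_Y$ the nilradical of $\mathcal O(Y)$. A morphism $Y\to K$ amounts to a map $|Y|\to K(k)$ and an element of $\operatorname{Lie}K\otimes\mathfrak n_Y$.

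**Generalized Jacobians.** The points of $J=J(X,Z)$ are the divisors on $C$ of degree zero on each component, modulo divisors of functions congruent to $1$ modulo $Z$. Choose a base point $b$ on each component of $C$, and let $a:C\to J$ be $x\mapsto[x-b]$. We use the following results from [Se, Chapters III and V, and VII, nos. 17 and 19].

- **(J1)** For $Z'\ge Z$, the map $J(X,Z')\to J(X,Z)$ is surjective with connected linear kernel.
- **(J2)** A morphism from $C$ to a commutative algebraic group, vanishing at the base points, factors through a homomorphism from $J(X,Z')$ for some $Z'\ge Z$ with $|Z'|=|Z|$.
- **(J3)** Pull-back of invariant forms by $a$ is an isomorphism $(\operatorname{Lie}J)^*\cong H^0(X,\Omega_X(Z))$.
- **(J4)** Pull-back of torsors is an isomorphism $\operatorname{Ext}(J(X,0),\mathbb G_a)\cong H^1(X,\mathcal O_X)$.

**Curves.** The symmetric powers of a smooth curve are smooth and represent effective divisors [Mi, §3]. On a smooth connected variety, any two points lie in the image of a smooth connected curve [Mu, §6]. Any nonzero tangent vector is tangent to such a curve, as one sees in local coordinates.

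## 3. The Albanese 1-motive of a triple

Assume first that $k$ is algebraically closed. Let $p=(X,Y,Z)$. On each component that meets $Y$, choose the base point in $Y$.

Let $F_Y$ be the formal group with
$$F_Y(k)=\operatorname{Div}^0_Y,\qquad\operatorname{Lie}F_Y=\mathfrak n_Y^*,$$
where $\operatorname{Div}^0_Y$ is the group of divisors supported on $Y$ of degree zero on each component of $X$. Define $\delta:Y\to F_Y$ by the map $y\mapsto y-b$ and the element $\mathrm{id}\in\mathfrak n_Y^*\otimes\mathfrak n_Y$. By §2, $\delta$ is universal among morphisms $Y\to K$ that vanish at the base points in $Y$. So there is a unique $u:F_Y\to J$ with $u\delta=a|_Y$. Set
$$A(p)=[u:F_Y\to J(X,Z)].$$
Explicitly, $u$ sends a divisor to its class. The transpose of $\operatorname{Lie}u$ is
$$H^0(X,\Omega_X(Z))\to\mathfrak n_Y,\qquad\omega\mapsto\textstyle\int\omega,\tag{1}$$
where at each point of $Y$ we take the formal primitive vanishing at that point.

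A *pair* from $p$ to $M=[u_M:F\to G]$ consists of morphisms $g:C\to G$ and $\eta:Y\to F$ such that $g|_Y=u_M\eta$ and $g$ pulls invariant forms back into $H^0(X,\Omega_X(Z))$. Call it *constant* if $g$ and $\eta$ are constant on each component of $X$. For example, $\xi_p=(a,\delta)$ is a pair from $p$ to $A(p)$. Changing the base points changes $\xi_p$ by a constant pair.

**Lemma 1.** *Composition with $\xi_p$ identifies morphisms of complexes $A(p)\to M$ with pairs from $p$ to $M$ modulo constant pairs.*

*Proof.* Each class contains a unique pair $(g,\eta)$ vanishing at the base points. The map $\eta$ factors uniquely through $F_Y$. By (J2), $g$ factors through some $\theta:J(X,Z')\to G$. By (J3) and the condition on poles, $\theta$ kills the Lie algebra of the kernel of $J(X,Z')\to J$. That kernel is connected, so $\theta$ factors through $J$. The factorization is unique because $a(C)$ generates $J$. The two homomorphisms form a morphism of complexes by the universal property of $\delta$. ∎

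Pairs can be pulled back along arrows, so $A$ is a covariant functor. The map $f_*=A(f)$ pushes forward divisors and divisor classes. On $\operatorname{Lie}F_Y$ it is the transpose of $f^*:\mathfrak n_{Y'}\to\mathfrak n_Y$. These descriptions involve no base points, so Galois descent defines $A$ over any $k$. It takes disjoint unions to direct sums.

**Lemma 2.** *For any $k$, there is a faithful exact $\mathbb Q$-linear functor $R$ from $\mathcal M^{\rm op}$ to $k$-vector spaces with $R\circ A\cong H$.*

*Proof.* Suppose first that $k$ is algebraically closed.

*The functor.* For $M=[u:F\to G]$, let $\rho:G\to B$ be the maximal abelian variety quotient. Let $R(M)$ be the set of isomorphism classes of data $(E,\lambda,\mu)$, where

- $E$ is a commutative extension of $B$ by $\mathbb G_a$;
- $\lambda:F\to E$ is a homomorphism lifting $\rho u$;
- $\mu:\operatorname{Lie}G\to\operatorname{Lie}E$ is a linear map lifting $\operatorname{Lie}\rho$.

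This is a vector space under Baer sum, and pull-back makes $R$ an additive functor. Lifts $\lambda,\mu$ always exist, and $\operatorname{Hom}(B,\mathbb G_a)=0$. Hence there is a natural exact sequence
$$0\to\operatorname{Hom}(F,\mathbb G_a)\oplus(\operatorname{Lie}G)^*\to R(M)\to\operatorname{Ext}(B,\mathbb G_a)\to0.\tag{2}$$
The left term is exact in $M$. Taking the maximal connected linear subgroup preserves surjections and connected kernels, so $G\mapsto B$ is exact up to isogeny. By Poincaré reducibility, the right term is then exact too. Thus $R$ is exact. It is faithful because, by (2), $R(M)=0$ forces $M=0$.

*The comparison.* The complex defining $H(p)$ is quasi-isomorphic to $[\mathcal O_X\to\mathcal O_Y\oplus\Omega_X(Z)]$, with differential $h\mapsto(h|_Y,dh)$. This gives an exact sequence
$$0\to\big(\mathcal O(Y)/\operatorname{im}\mathcal O(X)\big)\oplus H^0(X,\Omega_X(Z))\to H(p)\to H^1(X,\mathcal O_X).\tag{3}$$

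Let $\xi=(g,\eta)$ be a pair from $p$ to $M$, and let $(E,\lambda,\mu)\in R(M)$. The map $\rho g$ extends to $X$, and lifts to maps $s_i:U_i\to E$ on a Zariski open cover of $X$. View $ds_i$ and $dg$ as forms with values in the Lie algebras. Then
$$\big(s_j-s_i,\quad s_i|_Y-\lambda\eta,\quad ds_i-\mu(dg)\big)$$
is a Čech 1-cocycle of the last complex. Indeed, each entry maps to zero in $B$ or $\operatorname{Lie}B$, and the third has poles bounded by $Z$. Changing the lifts changes the cocycle by a coboundary. We obtain a linear map $\xi^*:R(M)\to H(p)$.

The formula is additive in $\xi$ and natural in $p$ and $M$. It gives zero for a constant pair: take a constant lift on each component, equal to the value of $\lambda\eta$ if the component meets $Y$. Therefore $\xi_p^*:R(A(p))\to H(p)$ is independent of the base points and natural in $p$.

This map sends (2) to (3). On the left terms it is $-(\delta^*\oplus a^*)$, which is bijective by the universal property of $\delta$ and (J3). On the right terms it is the isomorphism (J4). Hence it is an isomorphism.

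*General $k$.* The Galois group acts semilinearly on $R(M_{\bar k})$ with open stabilizers. Let $R(M)$ be the invariants, so that $R(M)\otimes_k\bar k=R(M_{\bar k})$. The comparison map is canonical, so it descends. ∎

## 4. Subobjects come from maps of curves

Let $k$ be algebraically closed, and let $D=\sum n_PP$ be an effective divisor on $C=X\setminus|Z|$. Put $D^+=D+D_{\rm red}$. Let $S$ be the variety of effective divisors on $C$ having the same degree as $D$ on each component. It is a product of symmetric powers, hence smooth and connected. Consider the Abel map
$$\alpha:S\to J(X,Z),\qquad D'\mapsto[D'-D].$$
Choose a local parameter $z_P$ at each $P\in|D|$. A family $\psi=(\psi_P)$ with $\psi_P\in z_Pk[[z_P]]$ defines a formal function on $S$ at $D$:
$$\operatorname{Tr}\psi:\ x_1+\dots+x_n\longmapsto\psi(x_1)+\dots+\psi(x_n).$$

**Lemma 3.**

1. *The map $\operatorname{Tr}$ induces an isomorphism $\mathfrak n_{D^+}\cong T_D^*S$. Under the dual identification $T_DS=\operatorname{Lie}F_{D^+}$, we have $d\alpha=\operatorname{Lie}u$.*
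2. *If $\Omega_X(Z-D)$ has negative degree on every component, then $\alpha$ is smooth and its nonempty fibres are connected.*

*Proof.* 1. By Newton's identities, the power sums $\operatorname{Tr}z_P^j$ with $1\le j\le n_P$ are formal coordinates on $S$ at $D$. The higher power sums are polynomials in these with no constant or linear term. This gives the isomorphism.

For an invariant form $\omega$ on $J$, let $\ell:\widehat J\to\widehat{\mathbb G}_a$ be the homomorphism with $d\ell=\omega$. Since $\ell$ is additive, $\ell\circ\alpha=\operatorname{Tr}\int a^*\omega$. Comparing with (1) gives $d\alpha=\operatorname{Lie}u$.

2. Apply part 1 at any $D'\in S$; this only changes $\alpha$ by a translation. By (1), the kernel of the transpose of $d\alpha$ at $D'$ is $H^0(X,\Omega_X(Z-D'))=0$. So $\alpha$ is smooth.

For the fibres we may assume $X$ connected. If $Z=0$, the fibre through $D'$ is the projective space of effective divisors linearly equivalent to $D'$. Otherwise it is the image of the affine space $\{h\in H^0(X,\mathcal O(D')):h|_Z=1\}$ under $h\mapsto D'+\operatorname{div}h$. ∎

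Now let $k$ be arbitrary. For $Y\le D^+$, the identity of $X$ is an arrow $(X,Y,Z)\to(X,D^+,Z)$, and it induces an inclusion $A(X,Y,Z)\subset A(X,D^+,Z)$.

**Proposition 4.**

**(i)** *Every object of $\mathcal M$ is a quotient of some $A(p)$.*

**(ii)** *Let $q=(X,Y,Z)$ and let $M\subset A(q)$ be a subobject. There is a divisor $D\ge Y$ on $C$ such that, with $q^+=(X,D^+,Z)$, the subobject $M\subset A(q^+)$ is a finite sum of images of maps of the form*
$$f_{1*}+\dots+f_{r*}:A(p)\to A(q^+),$$
*where the $f_i:p\to q^+$ are arrows.*

*Proof.* Write $M=[u:F\to G]$; in (ii), take it to be a subcomplex of $A(q)$. Over $\bar k$, choose bases of $F(\bar k)$, $\operatorname{Lie}F$ and $\operatorname{Lie}G$. A subcomplex of $M$ containing all three bases is $M$. So it suffices, for each basis element
$$\text{(a) }x\in F(\bar k),\qquad\text{(b) }v\in\operatorname{Lie}F,\qquad\text{(c) }w\in\operatorname{Lie}G,$$
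to find a morphism $\phi:A(p)\to M$ whose image contains it. In (ii), $\phi$ must also have the stated form. In (i), one then takes the disjoint union of the triples.

It is enough to find $p$ and $\phi$ over $\bar k$, provided $D$ is defined over $k$. Indeed, all the data are then defined over a finite extension $k'$. Regard the $k'$-model of $p$ as a triple $p_0$ over $k$. Then $(p_0)_{\bar k}$ is the disjoint union of the conjugates of $p$, and the conjugates of $\phi$ together descend to $\phi_0:A(p_0)\to M$. Its image contains that of $\phi$. If $\phi=\sum f_{i*}$, then $\phi_0$ is the corresponding sum for the arrows $p_0\to q^+_{k'}\to q^+$.

**Proof of (i).** Choose a smooth connected curve $T\to G\times\mathbb A^1$ that sends a point $t_0$ to $(0,0)$ and that

- (a) sends a second point $t_1$ to $(u(x),1)$;
- (b) has derivative $(u(v),1)$ at $t_0$;
- (c) has derivative $(w,0)$ at $t_0$.

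Let $g:T\to G$ be the projection and $X$ the smooth completion of $T$. Choose $Z$ with support $X\setminus T$ large enough to bound the poles of the pulled-back invariant forms.

In case (a), take $Y=t_0+t_1$, with $\eta(t_0)=0$ and $\eta(t_1)=x$. In case (b), take $Y=2t_0$, with $\eta$ the tangent vector $v$. In case (c), take $Y=0$. Lemma 1 turns the pair $(g,\eta)$ into the required $\phi$.

**Proof of (ii).** Choose $D\ge Y$ on $C$, defined over $k$, so large that Lemma 3(2) applies over $\bar k$ and $D+x\ge0$ for each basis element $x$ of $F(\bar k)$. Work over $\bar k$ and put
$$W=\alpha^{-1}(G)\subset S.$$
The map $W\to G$ is smooth, with connected fibres over its image, which is open in the irreducible variety $G$. Hence $W$ is smooth and connected. It contains $D$, and $T_DW=(d\alpha)^{-1}(\operatorname{Lie}G)$ maps onto $\operatorname{Lie}G$.

*Step 1: a curve in $W$.* We have $D+x\in W$, because $\alpha(D+x)=u(x)\in G$. Likewise $v\in\operatorname{Lie}F\subset\operatorname{Lie}F_{D^+}=T_DS$ is tangent to $W$, because $d\alpha(v)=u(v)\in\operatorname{Lie}G$. So there is a smooth connected curve $\gamma:T\to W$ with $\gamma(t_0)=D$ such that

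- (a) $\gamma(t_1)=D+x$ for a second point $t_1$;
- (b) $\gamma'(t_0)=v$;
- (c) $(\alpha\gamma)'(t_0)=w$.

Derivatives refer to a local parameter $t$ at $t_0$.

*Step 2: the arrows.* The variety $S$ is a quotient of a product of components of $C$ by a finite group. Pull this cover back along $\gamma$ and normalize a component dominating $T$. We obtain a finite surjection $\pi:T'\to T$ of smooth connected curves and maps $f_1,\dots,f_n:T'\to C$ with
$$\gamma(\pi(y))=f_1(y)+\dots+f_n(y).\tag{4}$$
Number them so that $f_1,\dots,f_r$ are the nonconstant ones. Extend these to the smooth completion $X'$ of $T'$, and put $Z'=\sum_{i\le r}f_i^*Z$. This divisor is disjoint from $T'$.

Choose $y_j\in T'$ above $t_j$, and let $e$ be the ramification index of $\pi$ at $y_0$. Set $p=(X',Y',Z')$, where
$$\text{(a) }Y'=y_0+y_1,\qquad\text{(b) }Y'=(e+1)y_0,\qquad\text{(c) }Y'=0.$$

We claim that $f_1,\dots,f_r$ are arrows $p\to q^+$. The conditions involving $Z$ hold because $Z'\ge f_i^*Z$. It remains to see that $f_i$ maps $Y'$ into $D^+$. In case (a), this holds because $D$ and $D+x$ are supported on $|D|$.

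In case (b), let $P=f_i(y_0)$ and let $\mathfrak m$ be the maximal ideal of $\widehat{\mathcal O}_{T',y_0}$. By (4), $f_i^*z_P$ is a root of a monic polynomial of degree $n_P$. Its other coefficients are, up to sign, pull-backs by $\gamma\pi$ of elementary symmetric functions vanishing at $D$, so they lie in $\mathfrak m^e$. Hence $f_i^*z_P^{n_P}\in\mathfrak m^e$ and $f_i^*z_P^{n_P+1}\in\mathfrak m^{e+1}$. This proves the claim.

*Step 3: the image of $\phi=f_{1*}+\dots+f_{r*}$.* The constant $f_i$ contribute nothing to the formulas below. By (4),
$$\phi([y-y_0])=\alpha\gamma\pi(y)\in G\qquad(y\in T').$$
These classes generate a dense subgroup of $J(X',Z')$. So $\phi(J(X',Z'))$ lies in $G$ and contains $\alpha\gamma(T)$. It remains to look at the formal group $F_{Y'}$.

(a) Here $F_{Y'}=\mathbb Z\,(y_1-y_0)$, and $\phi(y_1-y_0)=(D+x)-D=x$.

(b) Here $F_{Y'}$ is infinitesimal. The transpose of $\phi$ on its Lie algebra is
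$$\mathfrak n_{D^+}\to\mathfrak m/\mathfrak m^{e+1},\qquad\psi\longmapsto\sum_if_i^*\psi=\pi^*\gamma^*\operatorname{Tr}\psi=v(\psi)\,\pi^*t.$$
The last equality holds because $\gamma^*\operatorname{Tr}\psi\equiv v(\psi)\,t\pmod{t^2}$ and $2e\ge e+1$. Since $\pi^*t\notin\mathfrak m^{e+1}$, the image of $\operatorname{Lie}F_{Y'}$ is exactly $\bar kv$.

(c) Here $F_{Y'}=0$. The Lie algebra of $\phi(J(X',Z'))$ contains $(\alpha\gamma)'(t_0)=w$.

In each case the image of $\phi$ lies in $M$ and contains the chosen element. ∎

## 5. Proof of the theorem

**Lemma 5.** *Let $\Phi:\mathcal A\to\mathcal B$ be a faithful exact functor of abelian categories, and let $\mathcal P$ be a class of objects of $\mathcal A$. Assume that:*

1. *every object of $\mathcal A$ is a subquotient of some $P\in\mathcal P$;*
2. *every object of $\mathcal B$ is a quotient of some $\Phi P$ with $P\in\mathcal P$;*
3. *for $P\in\mathcal P$, every subobject of $\Phi P$ comes from a subobject of $P$.*

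*Then $\Phi$ is an equivalence.*

*Proof.* Conditions 2 and 3 give essential surjectivity. A faithful exact functor reflects isomorphisms and inclusions between subobjects. So condition 3 passes to subquotients, and hence holds for all objects of $\mathcal A$.

Given $\varphi:\Phi U\to\Phi V$, lift its graph to a subobject $\Gamma\subset U\oplus V$. The projection $\Gamma\to U$ is an isomorphism, since it becomes one under $\Phi$. The composite $U\cong\Gamma\to V$ lifts $\varphi$. ∎

We take $\mathcal P=\{\widetilde H(p)\}$. This class is closed under finite direct sums up to isomorphism, by disjoint union. The subquotients of its members form an abelian subcategory through which $\widetilde H$ factors. By universality, this subcategory is all of $\mathcal N$. So condition 1 holds in $\mathcal N$ and in $\mathcal N^{\rm op}$.

**Proof of part 1.** Lemma 2 and the universal property give a $\mathbb Q$-linear faithful exact functor
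$$\Phi:\mathcal N^{\rm op}\to\mathcal M,\qquad\Phi\circ\widetilde H\cong A.$$
Condition 2 is Proposition 4(i).

For condition 3, let $M\subset A(q)$. Each map $\sum f_{i*}$ in Proposition 4(ii) is $\Phi\big(\sum\widetilde H(f_i)\big)$. Since $\Phi$ preserves images and sums, $M$ comes from a subobject of $\widetilde H(q^+)$ in $\mathcal N^{\rm op}$. Since $\Phi$ reflects monomorphisms and inclusions, that subobject lies in $\widetilde H(q)\subset\widetilde H(q^+)$.

So $\Phi$ is an equivalence. Composing with Cartier duality gives $\mathcal N\simeq\mathcal M$. ∎

**Proof of part 2.** For $p=(X,Y,Z)$, put $p^t=(X,Z,Y)$ and $D=Y-Y_{\rm red}$. By definition [IY, §5],
$$\mathsf{LM}(p^t)=\big[\operatorname{Div}^0_Y\times(V\otimes\widehat{\mathbb G}_a)\to J(X,Z)\big],\qquad V=H^0(X,\mathcal O(D)/\mathcal O).$$
The map sends a divisor to its class, and $h\in V$ to the class of the infinitesimal Cartier divisor $1+\varepsilon h$. In other words, $V$ is the space $T_DS$ of first-order deformations of $D$, and the map on $V$ is $d\alpha$. Since $\mathfrak n_{D^+}=\mathfrak n_Y$, Lemma 3(1) gives $\mathsf{LM}(p^t)\cong A(p)$. This isomorphism is canonical, hence defined over $k$. Thus $L\widetilde H(p)\cong A(p^t)$.

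Put $d(p,q)=\dim_{\mathbb Q}\operatorname{Hom}_{\mathcal M}(A(p),A(q))$. By part 1,
$$\dim_{\mathbb Q}\operatorname{Hom}_{\mathcal N}\big(\widetilde H(p),\widetilde H(q)\big)=d(q,p).$$
This number is finite, because $H(p)$ and $H(q)$ are finite-dimensional over $\mathbb Q$. Faithfulness of $L$ gives $d(q,p)\le d(p^t,q^t)$. Replacing $(p,q)$ by $(q^t,p^t)$ gives the reverse inequality. Hence $L$ is bijective on morphisms between the objects $\widetilde H(p)$.

By Proposition 4(i), every object of $\mathcal M$ is a quotient of some $L\widetilde H(p)$. In particular, every subobject of $L\widetilde H(q)$ is the image of a morphism $L\widetilde H(p)\to L\widetilde H(q)$. That morphism lifts to $\mathcal N$, and so does its image. By Lemma 5, $L$ is an equivalence. ∎
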